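\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\title{Unimodality of Kronecker coefficients beyond two columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

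\begin{document}
\begin{abstract}
Amanov and Yeliussizov conjectured that the rectangular Kronecker coefficients $g_d(n,k)$ are unimodal in $n$ for odd $d\ge3$ and even $k$, and proved this for $k=2$. We prove it for all but finitely many pairs $(d,k)$. For the same pairs we prove their refined conjecture for a large class of tuples of partitions, which contains all tuples inside the $k\times k$ square. The proof combines injectivity of the Lefschetz map in low degrees, a cumulant expansion of characters, and strict log-concavity in the middle range.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Kronecker coefficients and unimodality}
Let $\bl=(\lambda^{(1)},\ldots,\lambda^{(d)})$ be a tuple of partitions of $m$, and let $[\lambda^{(i)}]$ be the corresponding irreducible $S_m$-modules. The \emph{generalized Kronecker coefficient} $g(\bl)$ is the dimension of the space of $S_m$-invariants in $[\lambda^{(1)}]\otimes\cdots\otimes[\lambda^{(d)}]$. Throughout the paper, $d\ge3$ is odd.

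Write $n\times k$ for the rectangle with $n$ rows of length $k$, and let $g_d(n,k)$ be the coefficient of $d$ such rectangles. It vanishes for $n>k^{d-1}$. A sequence is \emph{unimodal} if it weakly increases and then weakly decreases.

\begin{conjecture}[Amanov--Yeliussizov \cite{ay22}]\label{conj}
For even $k$, the sequence $\{g_d(n,k)\}_{n=0,\ldots,k^{d-1}}$ is unimodal.
\end{conjecture}

Let $\rho_k$ put a row of length $k$ on top of each partition of a tuple. In \cite{ay23} the same authors conjectured, more generally, that $n\mapsto g(\rho_k^n\bl)$ is unimodal when $k$ is even and all parts of $\bl$ are at most $k$. Their main theorem settles both conjectures for $k=2$ by means of an $\mathfrak{sl}(2)$ action, and they observe that this construction fails for $k=4$. As far as we know, unimodality for $k>2$ had only been checked on examples; see \cite{ay23,ay25}.

\begin{theorem}\label{th:rect}
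Conjecture~\ref{conj} holds for all but finitely many pairs $(d,k)$.
\end{theorem}

Thus it holds for every $d$, including $d=3$, once $k$ exceeds an absolute constant, and for every even $k$ once $d$ exceeds an absolute constant. Theorem~\ref{th:rect} is the case $a=0$ of our main result.

\begin{theorem}\label{th:main}
There is an absolute constant $K_0$ with the following property. Let $k$ be even with $k^d\ge K_0$, and let $\bl$ be a $d$-tuple of partitions of $m$ contained in $a\times k$, where $a\le k^{d-1}$. Suppose that
\begin{equation}\label{eq:hyp}
a\le k\qquad\text{or}\qquad a^{d/(d-1)}\log^{40}a\le\max\bigl\{2^{d-1},\,\min(m,ak-m)\bigr\}.
\end{equation}
Then the sequence $\{g(\rho_k^n\bl)\}_{n=0,\ldots,k^{d-1}-a}$ is unimodal.
\end{theorem}

For fixed $d$, the second condition admits tuples whose number of rows is within a power of $\log k$ of the maximum $k^{d-1}$; see \S\ref{sec:ex}.

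\begin{remark}
The constant $K_0$ is effective but very large. We do not settle the finitely many cases of Conjecture~\ref{conj} with $k\ge4$ and $k^d<K_0$, and we make no claim about tuples that violate \eqref{eq:hyp}.
\end{remark}

We show that the sequence is monotone near its ends and log-concave in the middle. Treating these ranges separately is a classical approach to unimodality, cf.\ \cite{or}. Here it takes three theorems, whose constants $k_0,C_0,N_0$ are absolute.

\subsection{Injectivity of the Lefschetz map}
Let $V=(\CC^k)^{\otimes d}$. Following \cite{ay22,ay23}, consider the \emph{Cayley form} and the \emph{Lefschetz map}
\[
\omega=\sum_{\pi_1,\ldots,\pi_d\in S_k}\sgn(\pi_1\cdots\pi_d)\bigwedge_{i=1}^k e_{\pi_1(i)}\otimes\cdots\otimes e_{\pi_d(i)},\qquad L:v\mapsto\omega\wedge v .
\]

\begin{theorem}\label{th:inj}
Let $k$ be even, and let $\bl$ be a $d$-tuple of partitions of $m$ with parts at most $k$. Suppose that
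\begin{itemize}
\item[(i)] $m<2^{d-1}$, or
\item[(ii)] $k\ge k_0$, $m\le k^{8/5}$, and each partition has at most $2k$ rows.
\end{itemize}
Then $L$ is injective on the highest weight space $\mathrm{HWV}_{\bl'}\bigwedge^mV$, and hence $g(\bl)\le g(\rho_k\bl)$.
\end{theorem}

\subsection{Growth and log-concavity}
The other two theorems hold for $k$ of either parity.

\begin{theorem}\label{th:grow}
Let $\bl$ be a $d$-tuple of partitions of $N\ge1$ contained in $a\times k$, and put $h=a+k+1$. If $C_0h\log^3h\le N^{1-1/d}$, then $0<g(\bl)<g(\rho_k\bl)$.
\end{theorem}

\begin{theorem}\label{th:lc}
Let $k\ge2$, and let $\bl$ be a $d$-tuple of partitions of $m$ contained in $k^{d-1}\times k$, in each of which the $k$ column lengths differ by at most $s$. Put $N=\min(m,k^d-m)$. If
\[
N\ge\max(N_0,2^{d-1}),\qquad k\le N^{1/3}\log^4N,\qquad ks\le N\log^{-21}N,
\]
then $g(\bl)^2>g(\rho_k^{-1}\bl)\,g(\rho_k\bl)$.
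\end{theorem}

The last hypothesis puts all column lengths strictly between $0$ and $k^{d-1}$, so $\rho_k^{-1}\bl$ is defined. Theorem~\ref{th:lc} gives a partial answer to the question on log-concavity raised in \cite[\S9]{ay23}.

\section{Preliminaries}

\subsection{Notation}
We write $[m]=\{1,\ldots,m\}$ and $(N)_i=N(N-1)\cdots(N-i+1)$. The conjugate of $\lambda$ is $\lambda'$, and operations on tuples act componentwise. Logarithms are natural, and $\ii=\sqrt{-1}$. The letters $C,c$ denote positive absolute constants that may change from line to line. Implied constants are also absolute; in particular, they do not depend on $d$.

\subsection{Highest weight vectors}
We use three facts from \cite[\S\S2--3]{ay23}; see also \cite{imw}. Let $\bl$ have parts at most $k$.
\begin{itemize}
\item For the action of $\mathrm{GL}(k)^{\times d}$, we have $g(\bl)=\dim\mathrm{HWV}_{\bl'}\bigwedge V$.
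\item The map $L$ sends $\mathrm{HWV}_{\bl'}\bigwedge V$ to $\mathrm{HWV}_{(\rho_k\bl)'}\bigwedge V$.
\item (Hodge duality.) If the partitions lie in $k^{d-1}\times k$, then replacing all of them by their complements in this rectangle preserves $g$.
\end{itemize}

\section{Proof of Theorem~\ref{th:main}}

We first deduce the main result from Theorems~\ref{th:inj}--\ref{th:lc}. By \cite{ay23} we may assume $k\ge4$. Put $s=\max(a,k)$, $g_n=g(\rho_k^n\bl)$ and $m_n=m+nk$. Call an integer $N$ \emph{dense} if
\[
\text{(A) } N\ge2^{d-1},\qquad \text{(B) } N\ge s^{d/(d-1)}\log^{40}s,\qquad \text{(C) } N^{1/d}\log^4N\ge k .
\]
An integer larger than a dense one is dense. Conditions (A) and (B) give $N\ge\max(2^{d-1},k)$, which is large when $K_0$ is large. They then imply
\begin{equation}\label{eq:s}
s\le N^{1-1/d}\log^{-25}N .
\end{equation}
Indeed, this is clear if $s\le\sqrt N$, and otherwise it follows from (B) and $\log s\ge\frac12\log N$.

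We claim that $g_n\le g_{n+1}$ whenever $N=m_n$ is not dense.
\begin{itemize}
\item If (A) fails, apply Theorem~\ref{th:inj}(i).
\item Suppose that (A) holds and (B) fails. Since $N\ge\max(2^{d-1},m)$, hypothesis \eqref{eq:hyp} forces $a\le k$. Then $2^{d-1}\le N<k^{3/2}\log^{40}k$, so $k$ is large. Hence $N\le k^{8/5}$ and $a+n\le2k$, and Theorem~\ref{th:inj}(ii) applies.
\item Suppose that (A) and (B) hold and (C) fails. Then $n\le N/k<N^{1-1/d}\log^{-4}N$. By \eqref{eq:s} we have $a+n+k+1\le4N^{1-1/d}\log^{-4}N$, and Theorem~\ref{th:grow} applies.
\end{itemize}
The tuple of complements of $\bl$ in $a\times k$ also satisfies \eqref{eq:hyp}, and by Hodge duality its sequence is $\{g_n\}$ reversed. So $g_n\le g_{n-1}$ whenever $k^d-m_n$ is not dense.

If the sequence is not unimodal, then $g_{i-1}>g_i=\cdots=g_j<g_{j+1}$ for some $i\le j$. Thus $m_{i-1}$ and $k^d-m_{j+1}$ are dense, and so is $N=\min(m_i,k^d-m_i)$. By (C) and \eqref{eq:s}, Theorem~\ref{th:lc} applies to $\rho_k^i\bl$. It gives $g_i^2>g_{i-1}g_{i+1}\ge g_i^2$, a contradiction.\qed

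\section{Proof of Theorem~\ref{th:inj} via symmetrizers}

\subsection{A norm formula}
Let $W$ be a unitary $S_m$-module whose constituents have at most $k$ columns. For $S\subseteq[m]$, let $P_S$ be the orthogonal projection onto the vectors fixed by all permutations of $S$, and put $\bP_S=P_S^{\otimes d}$. Let $\Pi$ be the orthogonal projection of $W^{\otimes d}$ onto the invariants of the diagonal action of $S_m$. For an invariant unit vector $v$, put
\[
b_j(v)=\sum_{|S|=j}\|\bP_Sv\|^2 .
\]
All the summands are equal. We have $b_0=1$, $b_1=m$, and $b_j=0$ for $j>k$.

Fix $S$ with $|S|=j\le k$. For $R\subseteq[m]\setminus S$ with $|R|=i\le j$, let $\tau_R$ be a product of $i$ disjoint transpositions exchanging $R$ with the first $i$ elements of $S$. Put $E_R=P_S\tau_RP_S$. This is a self-adjoint contraction.

\begin{lemma}\label{lem:gram}
\textup{(a)} If $w\in W^{\otimes d}$ is fixed by $\bP_S$ and by the diagonal action of the permutations of $[m]\setminus S$, then
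\[
\binom mj\|\Pi w\|^2=\sum_{i=0}^jT_i,\qquad T_i:=\binom ji\sum_{|R|=i}\langle w,E_R^{\otimes d}w\rangle .
\]
\textup{(b)} We have $E_R=P_RE_RP_R$. If $i\ge k-j$, then $\|E_R\|\le\binom kj/\binom ki$. If $j=k$, then $E_R=(-1)^i\binom ki^{-1}P_SP_R$. Finally, $E_{\{x\}}=P_{S\cup x}-\frac1j(P_S-P_{S\cup x})$.
\end{lemma}

\begin{proof}
(a) The number $\|\Pi w\|^2$ is the average of $\langle w,\sigma w\rangle$ over $\sigma\in S_m$. This inner product depends only on $R=\sigma S\setminus S$, and each $R$ comes from $\binom ji$ sets $\sigma S$.

(b) The first identity follows from $\tau_RP_S=P_{\tau_RS}\tau_R$ and $R\subseteq\tau_RS$. Restrict $W$ to the symmetric group of $S\cup R$. Only the constituents $[(j+i-l,l)]$ with $0\le l\le i$ contain vectors fixed by $P_SP_R$, and each contains one line of them. The operator $E_R$ is the average of the permutations $\sigma$ of $S\cup R$ with $\sigma R\cap R=\varnothing$. So it acts on this line by the normalized eigenvalue of the Kneser graph of $i$-subsets of $S\cup R$ (see \cite{lov}), which is
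\[
(-1)^l\binom{j-l}{i-l}\Big/\binom ji=(-1)^l\binom il\Big/\binom jl .
\]
The absolute value is nonincreasing in $l$. The bound on columns gives $l\ge i+j-k$, and all the assertions follow.
\end{proof}

Take $W=(\CC^k)^{\otimes m}\otimes\sgn$. Since $d$ is odd, the invariants in $W^{\otimes d}$ form $\bigwedge^mV$. As a tensor, $\omega$ is proportional to $(e_1\wedge\cdots\wedge e_k)^{\otimes d}$, so it is fixed by $\bP_{[k]}$. Apply Lemma~\ref{lem:gram}, with $m+k$ in place of $m$, to $w=\omega\otimes v$. We find that for a unit vector $v\in\bigwedge^mV$, the number $\|Lv\|^2$ is a positive multiple of
\begin{equation}\label{eq:norm}
\sum_{j=0}^k(-1)^j\binom kj^{1-d}b_j(v)\ \ge\ 1-\sum_{j=1}^{k-1}\binom kj^{1-d}b_j(v).
\end{equation}
The term $j=k$ could be dropped because $k$ is even.

\begin{proof}[Proof of Theorem~\ref{th:inj}\textup{(i)}]
For $k=2$, inequality \eqref{eq:norm} recovers the fact from \cite{ay23} that $L$ is injective in degrees below $2^{d-1}$. In general, put $V_t=\langle e_{2t-1},e_{2t}\rangle^{\otimes d}$ and write $V=V_1\oplus\cdots\oplus V_{k/2}\oplus V'$, where $V'$ is spanned by the remaining basis tensors. Grade $\bigwedge V$ by the degree in $V'$. The component $\omega_0$ of $\omega$ of degree zero is a nonzero multiple of the product of the Cayley forms of the $V_t$.

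Split $\bigwedge^mV$ by the degrees in $V_1,\ldots,V_{k/2},V'$. On each summand, multiplication by $\omega_0$ is a tensor product of injective maps, and different summands are sent to different multidegrees. So multiplication by $\omega_0$ is injective on $\bigwedge^mV$. If $v_0$ is the lowest nonzero component of $v$ in our grading, then $\omega_0\wedge v_0\ne0$ is a component of $Lv$.
\end{proof}

\subsection{Bounds on $b_j$}
From now on $k$ is large, $m\le M:=k^{8/5}$, and the constituents of $W$ lie in $2k\times k$. Let $\gamma_j(m)$ be the supremum of $b_j(v)/\binom kj$ over all such modules of the groups $S_{m'}$ with $m'\le m$, and all invariant unit vectors $v$.

\begin{lemma}\label{lem:one}
If $|S|=j$ and $1\le j\le k$, then $\sum_{x\notin S}P_{S\cup x}\le(k+M/j)P_S$. If $j\ge k/2$, then also $\sum_{x\notin S}P_{S\cup x}\le5(k-j)P_S$.
\end{lemma}

\begin{proof}
We may take $W=[\lambda]$. Let $C_A$ be the sum of all transpositions of a set $A$. On an irreducible module of the symmetric group of $A$, it acts by the sum of the contents of the diagram. We have
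\[
(j+1)\sum_{x\notin S}P_{S\cup x}=\bigl(m-j+C_{[m]}-C_{[m]\setminus S}-C_S\bigr)P_S .
\]
By Pieri's rule, the image of $P_S$ is a sum of modules $[\nu]$, where $\nu$ is obtained from $\lambda$ by removing the last box from each column in a $j$-set $J\subseteq[k]$. The eigenvalue on $[\nu]$ is
\[
m-j+\sum_{t\in J}(t-\lambda'_t)-\binom j2\le\sum_{t\in[k]\setminus J}\lambda'_t+j(k-j).
\]
The last sum is at most $\min(M,2k(k-j))$, which gives both bounds.
\end{proof}

\begin{lemma}\label{lem:chain}
For $0\le j\le k$ we have $\gamma_j(M)\le\min\{(7k^{0.6})^j,\ \exp(6k^{0.3})\}$.
\end{lemma}

\begin{proof}
Fix $v$ and put $r_j=(j+1)b_{j+1}/b_j$, with $r_j=0$ if $b_j=0$. We first show that
\begin{equation}\label{eq:chain}
r_j\le1+r_{j+1}+\frac3{(j+1)^2}\Bigl(k+\frac M{j+1}\Bigr)\qquad(1\le j<k).
\end{equation}
Assume $r_j>0$ and let $|S|=j$. For $x\notin S$ put $v_x=\bP_{S\cup x}v$, and let $\nu=\sum_x\|v_x\|^2=r_j\|\bP_Sv\|^2$. Since $\nu=\langle\bP_Sv,\sum_xv_x\rangle$, the Cauchy--Schwarz inequality gives $r_j\nu\le\|\sum_xv_x\|^2$.

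For $y\notin S\cup x$ we have $v_y=(x\,y)v_x$. By Lemma~\ref{lem:gram}(b),
\[
\langle v_x,v_y\rangle=\Bigl\langle v_x,\Bigl(P_{S\cup x\cup y}-\frac{1-P_{S\cup x\cup y}}{j+1}\Bigr)^{\otimes d}v_x\Bigr\rangle .
\]
On the joint eigenspace where $P_{S\cup x\cup y}$ vanishes in exactly $t$ factors, this operator equals $(-1/(j+1))^t$. This is negative for odd $t$. For even $t\ge2$ we have $t\le d-1$, and so $(j+1)^{2-t}\le3/(t+1)\le3(d-t)/d$. Hence the operator is at most
\[
\bP_{S\cup x\cup y}+\frac3{d(j+1)^2}\sum_{i=1}^dP^{(i)}_{S\cup x\cup y},
\]
where the superscript indicates the tensor factor. Summing over $y$ by Lemma~\ref{lem:one}, and then over $x$, proves \eqref{eq:chain}.

Now $r_k=0$ and $\sum_{t=j+1}^kt^{-2}\le(k-j)/(jk)$. So \eqref{eq:chain} gives
\[
\frac{r_j}{k-j}\le1+\frac3j+\frac{3k^{0.6}}{j^2}\qquad(1\le j<k),
\]
while $r_0/k\le k^{0.6}$. Since $b_j/\binom kj=\prod_{t<j}r_t/(k-t)$, the first bound follows. The second follows from $\prod_{t=1}^{k-1}(1+3/t)\le k^3$, $\prod_{t\ge1}(1+x^2/t^2)\le e^{\pi x}$ and $\pi\sqrt3<6$.
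\end{proof}

\begin{lemma}\label{lem:gamma}
For $0\le j<k$ we have $\gamma_j(M)\le\binom kj^{0.95}$.
\end{lemma}

\begin{proof}
We have $\binom kj\ge k^{2j/3}$ for $j\le k^{1/3}$, and $\binom kj\ge2^{k^{1/3}}$ for $k^{1/3}\le j\le k-k^{1/3}$. So Lemma~\ref{lem:chain} settles all $j\le k-k^{1/3}$.

Let $j=k-h$ with $0\le h<k^{1/3}$, and put $H=\lceil200k^{1/3}\rceil$ and $\theta=2H/k$. Suppose $b_j(v)>0$, take $|S|=j$, and let $w=\bP_Sv/\|\bP_Sv\|$. Then $\|\bP_Sv\|=\langle v,w\rangle\le\|\Pi w\|$, so $b_j(v)\le\sum_iT_i$ by Lemma~\ref{lem:gram}(a). The vector $w$ is invariant under $S_{m-j}$, so Lemma~\ref{lem:gram}(b) gives
\begin{equation}\label{eq:T}
T_i\le\binom ji\binom kh^3\binom ki^{-2}\gamma_i(m-j)\qquad(h\le i\le j).
\end{equation}
We consider three ranges of $i$.

First let $i\le100(h+1)$. We have $E_R^2=P_SP_{\tau_RS}P_S$, and all the sets $\tau_RS$ contain a fixed set of size $j-i\ge k/2$. Applying Lemma~\ref{lem:one} $i$ times gives $\sum_RE_R^2\le5^i\binom{h+i}i$. Also $\binom ji\|E_R\|\le\binom kh$, trivially for $i\le h$ and by Lemma~\ref{lem:gram}(b) for $i\ge h$. Since
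\[
\langle w,E_R^{\otimes d}w\rangle\le\|E_R\|\,\|E_R^{(1)}w\|\,\|E_R^{(2)}w\|,
\]
the Cauchy--Schwarz inequality yields $T_i\le\binom kh5^i\binom{h+i}i$.

Next let $100(h+1)<i\le k-H$. Then $\binom ki\ge k^{60(h+1)}$. By \eqref{eq:T} and the cases already settled, $T_i\le\binom kh^3\binom ki^{-0.05}\le k^{-3}$.

Finally let $i=k-h-e>k-H$. We have $\binom ji\binom kh=\binom ki\binom{h+e}e$ and $\binom kh/\binom ki\le\theta^e$. So \eqref{eq:T} gives $T_i\le\binom kh\binom{h+e}e\theta^e\gamma_i(m-j)$.

Adding these bounds, with $x_0=10^{101}$ and $m\ge k-h$ we obtain
\begin{equation}\label{eq:rec}
\gamma_{k-h}(m)\le x_0^{h+1}+\sum_{0\le e<H-h}\binom{h+e}e\theta^e\gamma_{k-h-e}(m-k+h).
\end{equation}
For integers $0\le t\le3k^{0.6}$, define $x_t$ by $1/x_t=1/x_0-t\theta$. Since $\theta=O(k^{-2/3})$, we have $x_0\le x_t\le2x_0$. We claim that
\[
\gamma_{k-h}(m)\le t\,x_t^{h+1}\qquad\text{for all }0\le h<H\text{ and }m\le\min(M,tk/2).
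\]
This is trivial if $m<k-h$, and in particular if $t=0$. For $t\ge1$ and $h\ge k^{1/3}$ it follows from Lemma~\ref{lem:chain}. For $h<k^{1/3}$, the step from $t$ to $t+1$ follows from \eqref{eq:rec}, because
\[
x_0^{h+1}+t\,x_t^{h+1}\sum_{e\ge0}\binom{h+e}e(\theta x_t)^e=x_0^{h+1}+t\,x_{t+1}^{h+1}.
\]
For $1\le h<k^{1/3}$ the claim gives $\gamma_{k-h}(M)\le3k^{0.6}(2x_0)^{h+1}\le k^{0.63h}\le\binom kh^{0.95}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inj}\textup{(ii)}]
By Schur--Weyl duality, a highest weight vector of weight $\bl'$ lies in a submodule $[\lambda^{(1)}]\otimes\cdots\otimes[\lambda^{(d)}]$ of $((\CC^k)^{\otimes m}\otimes\sgn)^{\otimes d}$. So Lemma~\ref{lem:gamma} applies, and \eqref{eq:norm} is at least $1-\sum_{j=1}^{k-1}\binom kj^{-0.05}$. This tends to $1$ as $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:grow} via cumulants}

\subsection{Cumulants of characters}
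Let $\hat\chi^\lambda$ be the character of $[\lambda]$ divided by its dimension. For a sequence $r=(r_1,\ldots,r_\ell)$ of integers $r_a\ge2$ with sum $|r|$, put
\[
\Sigma_r(\lambda)=(|\lambda|)_{|r|}\;\hat\chi^\lambda(r_1,\ldots,r_\ell,1,\ldots,1),
\]
and let $\Sigma_r(\lambda)=0$ if $|r|>|\lambda|$. The \emph{cumulants} $\kappa_r$ are defined by $\Sigma_r=\sum_\pi\prod_{B\in\pi}\kappa_{r|_B}$, where $\pi$ runs over the set partitions of $[\ell]$. For fixed $r$, cumulants of characters were studied by \'Sniady \cite{sn}. We need a bound that is uniform in $r$.

\begin{lemma}\label{lem:cum}
Let $h\ge3$ be an integer and $H=Ch\log^3h$, with $C$ large enough. If $\mu\subseteq\lambda$ and $\lambda_1+\lambda'_1\le h$, then
\[
|\kappa_r(\lambda)-\kappa_r(\mu)|\le(|\lambda|-|\mu|)\,(\ell-1)!\,H^{|r|-\ell}.
\]
In particular, taking $\mu=\varnothing$, we have $|\kappa_r(\lambda)|\le|\lambda|\,(\ell-1)!\,H^{|r|-\ell}$.
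\end{lemma}

\begin{proof}
We may assume that $\lambda/\mu$ is a single box.

\emph{Step 1: an integral formula.} We adapt the generalized Frobenius formula of Rattan and \'Sniady \cite{rs} to contours that are invariant under real translations. On the strip $|\im z|\le3h$ put
\[
\varphi(z)=z\Bigl(1-\prod_{t=0}^h\tanh^2\frac{z-t}{4h}\Bigr),\qquad\varphi_s(z)=\varphi(z)\varphi(z-1)\cdots\varphi(z-s+1).
\]
Then $\varphi_s(z)=(z)_s$ for $z=0,1,\ldots,h$. Each hyperbolic tangent has modulus at most $1$, so $|\varphi(z)|\le|z|\min(2,Che^{-|\re z|/(2h)})$. Hence $|\varphi|\le Ch\log h$, and the integral of $|\varphi|$ over a horizontal line is at most $(Ch\log h)^2$.

Let $n=\lambda'_1$. For $x\in\mathbb R^n$, let $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $D_sF(x)=\sum_i\varphi_s(x_i)F(x-se_i)$. At the point $x_i=\lambda_i+n-i$ we have $\dim[\lambda]=|\lambda|!\,\Delta(x)/\prod_ix_i!$, and the Murnaghan--Nakayama rule becomes
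\[
(D_{r_1}\cdots D_{r_\ell}\Delta)(x)=\Delta(x)\,\Sigma_r(\lambda).
\]
The same holds for $\mu$, with the same $n$. Put
\[
f_s(z)=\varphi_s(z)\prod_{i=1}^n\frac{z-x_i-s}{z-x_i},\qquad c_{s,t}(u)=\frac{u(u+s-t)}{(u+s)(u-t)}=1+\frac{st}{(u+s)(u-t)} .
\]
Replacing $x_i$ by $x_i-s$ multiplies $f_t(z)$ by $c_{s,t}(z-x_i)$.

Consider pairs $\phi=(F,s)$, where $s$ is a positive integer and $F$ is holomorphic on $h<|\im z|<3h$ and decays exponentially on closed substrips. For $\phi_a=(F_a,r_a)$ define
\[
\mathcal M(\phi_1,\ldots,\phi_\ell)=\oint\cdots\oint\prod_{a<b}c_{r_a,r_b}(z_b-z_a)\prod_a\frac{-F_a(z_a)}{r_a}\frac{dz_a}{2\pi\ii}.
\]
Here $z_a$ runs over the positively oriented boundary of the strip $|\im z|<y_a$, and $h<y_1<\cdots<y_\ell<3h$. We claim that for all $x\in\mathbb R^n$,
\[
(D_{r_1}\cdots D_{r_\ell}\Delta)(x)=\Delta(x)\,\mathcal M\bigl((f_{r_1},r_1),\ldots,(f_{r_\ell},r_\ell)\bigr).
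\]
By continuity we may take the $x_i$ distinct. Apart from the factor $-f_{r_1}(z_1)/r_1$, the integral over $z_2,\ldots,z_\ell$ is bounded and holomorphic for $|\im z_1|\le y_1$. Its value at $z_1=x_i$ is the integral $\mathcal M$ for $(r_2,\ldots,r_\ell)$ at the point $x-r_1e_i$. The residue of $-f_{r_1}/r_1$ at $x_i$ is $\varphi_{r_1}(x_i)\Delta(x-r_1e_i)/\Delta(x)$. So the claim follows by induction on $\ell$.

\emph{Step 2: a recursion.} Let $F^+(z)=\frac1{2\pi\ii}\oint F(w)\,dw/(w-z)$, where the contour bounds a strip containing $z$. This function is holomorphic for $|\im z|<3h$. Define
\[
(G,t)*(F,s)=\bigl(G(z)F^+(z-t)-G(z-s)F^+(z),\ t+s\bigr).
\]
Expand $\prod_{a<\ell}c_{r_a,r_\ell}(z_\ell-z_a)$ in partial fractions in $z_\ell$. The constant term is $1$. The $a$-th factor has poles at $z_a+r_\ell$ and $z_a-r_a$, with residues $r_ar_\ell/(r_a+r_\ell)$ and $-r_ar_\ell/(r_a+r_\ell)$. Integrate over $z_\ell$, and translate $z_a$ by $-r_\ell$ in the term of the first pole. Using $c_{s,t}(u)=c_{t,s}(-u)$ and $c_{s,t}(u)c_{s,t'}(u-t)=c_{s,t+t'}(u)$, we get
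\[
\mathcal M(\phi_1,\ldots,\phi_\ell)=\mathcal M(\phi_1,\ldots,\phi_{\ell-1})\mathcal M(\phi_\ell)+\sum_{a<\ell}\mathcal M(\phi_1,\ldots,\phi_a*\phi_\ell,\ldots,\phi_{\ell-1}).
\]
By induction, the cumulants of $\mathcal M$ are therefore given by $\kappa(\phi)=\mathcal M(\phi)$ and
\begin{equation}\label{eq:ward}
\kappa(\phi_1,\ldots,\phi_\ell)=\sum_{a<\ell}\kappa(\phi_1,\ldots,\phi_a*\phi_\ell,\ldots,\phi_{\ell-1}).
\end{equation}

\emph{Step 3: Fourier estimates.} Write $F(u\pm2\ii h)=\int\hat F_\pm(\xi)e^{\ii u\xi}d\xi$ for real $u$, and put $\Phi_F=\max(|\hat F_+|,|\hat F_-|)$. Then $|\mathcal M((F,s))|\le2\Phi_F(0)$. Also $\Phi_{F^+}\le\Phi_F$, because
\[
F^+(z)=\int_{-\infty}^0\hat F_+(\xi)e^{\ii(z-2\ii h)\xi}d\xi+\int_0^\infty\hat F_-(\xi)e^{\ii(z+2\ii h)\xi}d\xi\qquad(|\im z|\le2h).
\]
In $(G,t)*(F,s)$, the frequencies $\xi$ of $G$ and $\xi'$ of $F^+$ combine with the multiplier $e^{-\ii t\xi'}-e^{-\ii s\xi}$. Its modulus is at most $(t+h|\xi|)(s+h|\xi'|)/h$. So \eqref{eq:ward} gives, by induction,
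\begin{equation}\label{eq:four}
|\kappa(\phi_1,\ldots,\phi_\ell)|\le2h^{1-\ell}\int_{\xi_1+\cdots+\xi_\ell=0}\mathcal W(u_1,\ldots,u_\ell)\prod_a\Phi_{F_a}(\xi_a)\,d\xi_1\cdots d\xi_{\ell-1}.
\end{equation}
Here $u_a=r_a+h|\xi_a|$, and $\mathcal W$ is the polynomial with nonnegative coefficients defined by $\mathcal W(u_1)=1$ and
\[
\mathcal W(u_1,\ldots,u_\ell)=\sum_{a<\ell}u_au_\ell\,\mathcal W(u_1,\ldots,u_a+u_\ell,\ldots,u_{\ell-1}).
\]
Let $U=\sum_au_a$. The average of $\mathcal W$ over all orderings of its arguments equals $\frac{2^{\ell-1}}\ell u_1\cdots u_\ell\,U^{\ell-2}$. This follows by induction from $\sum_{a\ne b}(u_a+u_b)=2(\ell-1)U$. In particular, the average is at most $32^\ell(\ell-1)!\,e^{U/2}$.

For $h\le|\im z|\le3h$ we have $|f_s|\le e^s|\varphi_s|$, since $n\le h$. Moving the line of integration by $\pm h$ gives
\[
\Phi_{f_s}(\xi)\le(Ch\log h)^{s+1}e^{-h|\xi|}.
\]
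Removing a box multiplies $f_s$ by $c_{1,s}(z-x_i)$, which is within $s/h^2$ of $1$. So the change in $f_s$ satisfies a bound of the same form with an extra factor $h^{-2}$. By multilinearity, $\kappa_r(\lambda)-\kappa_r(\mu)$ is a sum of $\ell$ cumulants, each with one such argument. Apply \eqref{eq:four} to them. As $\kappa_r$ is symmetric in $r$, we may average the resulting bound over the orderings of $r$, relabelling the $\xi_a$ accordingly. We obtain
\[
|\kappa_r(\lambda)-\kappa_r(\mu)|\le(\ell-1)!\,h^{-2}\,h^{2(1-\ell)}(Ch\log h)^{|r|+\ell}.
\]
Since $|r|+\ell\le3(|r|-\ell)$, the lemma follows.
\end{proof}

\subsection{The character sum}
\begin{proof}[Proof of Theorem~\ref{th:grow}]
For $t=0,1$, let $\bl_t=\rho_k^t\bl$, and put $N(t)=N+tk$ and
\[
\mathcal S_t(u)=\sum_{\sigma\in S_{N(t)}}u^{|\sigma|}\prod_{i=1}^d\hat\chi^{\lambda_t^{(i)}}(\sigma).
\]
Here $|\sigma|$ is the least number of transpositions with product $\sigma$. Adding the new row creates $k$ hooks of length at most $h$ and leaves the other hooks unchanged. So, provided $\mathcal S_0(1)>0$, the hook length formula gives
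\begin{equation}\label{eq:ratio}
\frac{g(\rho_k\bl)}{g(\bl)}\ge\Bigl(\frac{N^{d-1}}{h^d}\Bigr)^k\,\frac{\mathcal S_1(1)}{\mathcal S_0(1)} .
\end{equation}
Let $H$ be as in Lemma~\ref{lem:cum}, and put $\varepsilon=(C_1H)^d/N^{d-1}$ for a large absolute constant $C_1$. By choosing $C_0$ large, we may assume that $\varepsilon$ is small and $N\ge4k$.

Grouping permutations by cycle type gives, modulo powers $u^j$ with $j>N/8$,
\begin{equation}\label{eq:series}
\mathcal S_t(u)\equiv\sum_{\ell\ge0}\frac1{\ell!}\sum_{r_1,\ldots,r_\ell\ge2}\frac{u^{|r|-\ell}N(t)^{(1-d)|r|}}{r_1\cdots r_\ell}\Bigl(\frac{N(t)^{|r|}}{(N(t))_{|r|}}\Bigr)^{d-1}\prod_{i=1}^d\Sigma_r(\lambda^{(i)}_t).
\end{equation}
We keep only the terms with $j=|r|-\ell\le N/8$. They have $\ell\le j$ and $|r|\le2j$. Extend them holomorphically to complex $t$ with $|t|\le N/(2k)$, by interpolating each cumulant $\kappa_r(\lambda_t^{(i)})$ affinely in $t$. On this disc $|N(t)|\ge N/2$, and by Lemma~\ref{lem:cum} the cumulants have modulus at most $2N(\ell-1)!\,H^j$.

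The factor $N(t)^{|r|}/(N(t))_{|r|}=\prod_{b=1}^{|r|}(1-(b-1)/N(t))^{-1}$ also has a cumulant expansion. It counts the ways to choose, for every $b\in[|r|]$, a word in the letters $1,\ldots,b-1$, with weight $1/N(t)$ per letter. Divide $[|r|]$ into consecutive intervals of lengths $r_1,\ldots,r_\ell$, and join $b$ to the letters of its word. The cumulant counts the choices that connect all the intervals, and these use at least $\ell-1$ letters.

Expand the $d$ characters and the $d-1$ copies of this factor over set partitions $\pi_1,\ldots,\pi_{2d-1}$ of $[\ell]$. Let $p_j(t)$ be the coefficient of $u^j$ in the formal logarithm of \eqref{eq:series}, for $1\le j\le N/8$. By the exponential formula, it is obtained by keeping only the tuples of set partitions whose join has one block. These satisfy $\sum_i(\ell-|\pi_i|)\ge\ell-1$, where $|\pi|$ is the number of blocks.

Put $y=N/(8j)\ge1$. To bound $p_j(t)$, multiply the modulus of each term by $y^{1-\ell}\prod_iy^{\ell-|\pi_i|}\ge1$ and sum over all tuples. Each character then contributes at most
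\[
H^j\sum_\pi y^{\ell-|\pi|}\prod_{B\in\pi}2N(|B|-1)!=H^j\prod_{b=0}^{\ell-1}(2N+by)\le H^j(3N)^\ell .
\]
Each of the other factors contributes at most $\prod_{b<|r|}(1-2by/N)^{-1}\le2^{|r|}$. There are at most $2^j$ sequences $r$, so
\[
|p_j(t)|\le\sum_{\ell=1}^j\frac{2^j}{\ell!}\Bigl(\frac{8j}N\Bigr)^{\ell-1}\Bigl(\frac4N\Bigr)^{(d-1)(j+\ell)}H^{dj}(3N)^{d\ell}\le N\varepsilon^j .
\]
By the Schwarz lemma, $|p_j(1)-p_j(0)|\le4k\varepsilon^j$.

Now let $t\in\{0,1\}$, and consider the real polynomial $\mathcal P_t(u)=\sum_{j\le N/8}p_j(t)u^j$. We have $|\mathcal P_1(1)-\mathcal P_0(1)|\le k$, and $|\mathcal P_t(u)|\le N$ for $|u|\le1/(2\varepsilon)$. Hence the coefficient of $u^j$ in $e^{\mathcal P_t(u)}$ has modulus at most $e^N(2\varepsilon)^j$. For $j\le N/8$ it equals the coefficient in $\mathcal S_t(u)$.

Lemma~\ref{lem:cum} also gives $|\Sigma_r|\le H^j(2N(t))^\ell$. Since $(N(t))_{|r|}\ge(N(t)/e)^{|r|}$, we get $|\hat\chi(\sigma)|\le(2e^2H/N)^j$ when $|\sigma|=j$. For $j>N/8$ there are at most $N(t)^{2j}/j!\le(32eN)^j$ such permutations. So the coefficient of $u^j$ in $\mathcal S_t$ then has modulus at most $\varepsilon^j$. Therefore
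\[
|\mathcal S_t(1)-e^{\mathcal P_t(1)}|\le\sum_{j>N/8}\bigl(\varepsilon^j+e^N(2\varepsilon)^j\bigr)\le e^{-2N}\le e^{-N}e^{\mathcal P_t(1)} .
\]
Thus $\mathcal S_t(1)>0$ and $\mathcal S_1(1)/\mathcal S_0(1)\ge e^{-k}/2$. The right side of \eqref{eq:ratio} is then greater than $1$.
\end{proof}

\section{Proof of Theorem~\ref{th:lc} via a saddle point}

We write the coefficients as integrals over a compact group. Tilting by a positive element and pairing with a highest weight matrix coefficient is known from large deviation theory \cite{keyl,fw}. For the saddle point method on a fixed group, see \cite{tz}. A related integral is used in \cite{kmpt} to estimate the number of singlets in a fermionic tensor model. Here the dimension of the group grows and the integrand oscillates rapidly. We remove the oscillation by a quadratic deformation of the contour.

\subsection{The integral}
By Hodge duality we may assume $m=N\le k^d/2$. Put
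\begin{gather*}
p=N/k^d,\qquad q=1-p,\qquad A=pq\,k^d\in[N/2,N],\qquad\Lambda=\log N,\\
\varepsilon=\Lambda^{-20},\qquad\eta=\Lambda^{-2},\qquad\eta_0=A^{-0.15},\qquad T=A^{2/3}\Lambda^{-11}.
\end{gather*}
Throughout this section $N$ is large. The hypotheses give $d\le2\Lambda$ and
\begin{equation}\label{eq:par}
\frac{dk(s+k)}A=O(\varepsilon),\quad\ \varepsilon dk^2=O(T),\quad\ \frac{A\eta^2}{kd^2}\ge c\Lambda T,\quad\ \frac{A\eta_0^2}{kd^2}\ge A^{0.36}.
\end{equation}

Let $G$ be the group of operators $U=U_1\otimes\cdots\otimes U_d$ with $U_j\in\mathrm U(k)$. Its Lie algebra is $\ii\hh$, where $\hh$ consists of the operators $Z=\alpha+\sum_jH_j$ with $\alpha\in\mathbb R$ and $H_j$ a traceless Hermitian matrix acting on the $j$-th factor. Note that $\dim\hh\le dk^2$.

On $\mathrm{End}\,V$, let $\tau=k^{-d}\tr$ and $\|X\|_r=\tau((X^*X)^{r/2})^{1/r}$. We write $\|X\|=\|X\|_\infty$ for the operator norm and $|X|=\|X\|_2$ for the Euclidean norm. Normalized partial traces contract every $\|\cdot\|_r$. So in each of these norms the map $Z\mapsto H_j$ has norm at most $2$, and the orthogonal projection $\pi:\mathrm{End}\,V\to\hh_\CC$ has norm at most $2d+1$.

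Let $\mu^{(j)}=(\lambda^{(j)})'$. Let $D\in\hh$ be the sum of the traceless parts of the matrices $\mathrm{diag}(\mu^{(j)})$, each acting on its own factor. Then $\|D\|\le ds$. Write
\[
\frac{pe^z}{q+pe^z}=p+pq\,(z+\vartheta(z)).
\]
We have $\vartheta(0)=0$ and $\vartheta'(z)=O(z)$ near $0$, uniformly in $p$. Hence $B\mapsto kD/A-\pi\vartheta(B)$ is a contraction of a ball $\|B\|\le C\varepsilon$ of diagonal elements of $\hh$. Take its fixed point $B$, and put $\bp=pe^B(q+pe^B)^{-1}$ and $\bq=1-\bp$. Then
\begin{equation}\label{eq:tilt}
\bp=p(1+O(\varepsilon)),\qquad\bq=q(1+O(\varepsilon)),\qquad\tr(\bp Z)=N\alpha+\sum_{j,t}\mu^{(j)}_t(H_j)_{tt}.
\end{equation}

Let $\det_t$ be the leading principal minor of order $t$, and put $\mu^{(j)}_{k+1}=0$. The functions
\[
\Psi(U)=\prod_{j,t}({\det}_tU_j)^{\mu^{(j)}_t-\mu^{(j)}_{t+1}},\qquad\delta(U)=\prod_j\det U_j,\qquad f(U)=\det(\bq+\bp U)\,\overline{\Psi(U)}
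\]
are well defined on $G$. Here $\Psi$ is the diagonal matrix coefficient of a unit highest weight vector of weight $\bl'$, so $|\Psi|\le1$. Up to a positive factor, $\det(\bq+\bp U)$ is the character of $\bigwedge V$ at $(p/q)e^BU$. By Schur orthogonality there are $a_0,a_1>0$ with
\[
\int_Gf\,\delta^{-n}\,dU=a_0a_1^n\,g(\rho_k^n\bl)\qquad(n=-1,0,1).
\]
By the inequality of arithmetic and geometric means, it suffices to find a real $y$ for which the real number
\[
I(y)=\int_Gf\cdot\Bigl(1-\frac{e^{ky}\delta+e^{-ky}\delta^{-1}}2\Bigr)dU
\]
is positive.

Let $\Omega_r=\{Z\in\hh:\|Z\|\le r\}$. Normalize Lebesgue measure so that, in the coordinates $U=e^{\ii Z}$ with $Z\in\Omega_\eta$,
\[
dU=J(Z)\,dZ,\qquad J(Z)=\prod_j\det\frac{\sin(\ad H_j/2)}{\ad H_j/2}\in(0,1].
\]
Here $\ad H_j$ acts on $k\times k$ matrices. Put $\Gamma=\int_\hh e^{-A|Z|^2/2}dZ$.

\subsection{Localization}
\begin{lemma}\label{lem:minor}
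The integral of $|f|$ over $G\setminus\exp(\ii\Omega_{\eta/2})$ is at most $\Gamma e^{-c\Lambda T}$.
\end{lemma}

\begin{proof}
Apply the inequality $|\det X|^2\le\exp\tr(XX^*-1)$ to $X=\bq+\bp U$. Since $2-U-U^*\ge0$, \eqref{eq:tilt} gives
\[
|f(U)|\le\exp\bigl(-\tfrac12\tr\bp\bq(2-U-U^*)\bigr)\le w(U):=e^{-A'(1-\re\tau(U))},
\]
where $A'=(1-C\varepsilon)A$. Let $\mathbb Q$ be the probability measure on $\mathrm U(k)^{\times d}$ with density proportional to $w$. We claim that
\begin{equation}\label{eq:Q}
\mathbb Q\bigl(U\notin\exp(\ii\Omega_r)\bigr)\le e^{-cAr^2/(kd^2)}\qquad(\eta_0\le r\le\eta).
\end{equation}

Restricting to $\|U_j-1\|\le1/(dA)$ shows that $\int w\,dU\ge e^{-Cdk^2\Lambda}$. Hence $\mathbb Q(|\tau(U)|<1/2)\le e^{-A/4}$. Now condition on all factors except $U_j$, and suppose that $\prod_{l\ne j}(k^{-1}\tr U_l)=\varrho e^{\ii\beta_j}$ with $\varrho\ge1/2$. Condition further on all but one of the eigenangles of $e^{\ii\beta_j}U_j$. By Weyl's integration formula, the remaining angle $\theta\in[-\pi,\pi]$ has density proportional to
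\[
e^{-\varrho A'(1-\cos\theta)/k}\prod_{t=1}^{k-1}|e^{\ii\theta}-e^{\ii\theta_t}|^2 .
\]
On at least half of the interval $|\theta|\le1/A$, all the distances in the product exceed $1/(4kA)$. So the total mass is at least $e^{-Ck\Lambda}$. For $x=r/(2d)$, the mass of $|\theta|\ge x$ is at most $C4^ke^{-cAx^2/k}$.

By \eqref{eq:par} and a union bound, outside an event of the probability allowed in \eqref{eq:Q}, all eigenangles of all the $e^{\ii\beta_j}U_j$ lie in $[-x,x]$. Then the eigenangles of $U_j$ are within $2x$ of $\arg\tr U_j$. Since $\beta_1=\sum_{j\ge2}\arg\tr U_j$, it follows that $U\in\exp(\ii\Omega_{2dx})$. This proves \eqref{eq:Q}.

Taking $r=\eta_0$ and using \eqref{eq:par}, we get
\[
\int w\,dU\le2\int_{\Omega_{\eta_0}}e^{-A'|Z|^2/2+A\eta_0^4}\,dZ\le\Gamma e^{O(T)}.
\]
The lemma now follows from \eqref{eq:Q} with $r=\eta/2$.
\end{proof}

\subsection{Deforming the contour}
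Let $F(Z)=f(e^{\ii Z})J(Z)$, and let $E_t$ be the projection of $\CC^k$ onto the first $t$ coordinates. Then
\begin{multline*}
\log F=\tr\log\bigl(1+\bp(e^{\ii Z}-1)\bigr)-\ii N\alpha\\
+\sum_j\sum_{t<k}(\mu^{(j)}_t-\mu^{(j)}_{t+1})\tr_{\CC^k}\log\bigl(1+E_t(e^{-\ii H_j}-1)\bigr)+\log J .
\end{multline*}
The linear term vanishes by \eqref{eq:tilt}, and $F(-Z)=\overline{F(Z)}$. Therefore
\[
\log F(Z)=A\sum_{n\ge2}\ii^nS_n(Z,\ldots,Z),
\]
where the $S_n$ are symmetric multilinear forms on $\hh_\CC$ that are real on $\hh$.

Say that a form $S$ has \emph{size} at most $b$ if $|S(X_1,\ldots,X_n)|\le b\prod_t\|X_t\|_{r_t}$ whenever $\sum_t1/r_t=1$. Expand the logarithms above and apply H\"older's inequality. The parts of degree $n$ of the first term, of the double sum and of $\log J$ have sizes at most $C^nA$, $C^ndks$ and $C^ndk^2$, respectively. The quadratic part of the first term is $-\frac12\tr(\bp Z\bq Z)$. Thus $S_n$ has size at most $C^n$, and $2S_2(X,X')-\tau(XX')$ has size $O(\varepsilon)$. In particular, the series extends $F$ holomorphically to the ball $\|Z\|<c$ in $\hh_\CC$.

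Let $1/r+1/r'=1$. A functional on $\hh_\CC$ bounded by $b\|\cdot\|_{r'}$ equals $\tau(X\,\cdot)$ for some $X\in\hh_\CC$ with $\|X\|_r\le(2d+1)b$, as one sees by composing it with $\pi$. Since $d\varepsilon=o(1)$, a Neumann series shows that it also equals $2S_2(X',\cdot)$ with $\|X'\|_r\le Cdb$. So the symmetric bilinear map $Q$ defined by
\[
2S_2(Q(X,X'),\cdot)=-S_3(X,X',\cdot)
\]
satisfies $\|Q(X,X')\|_r\le Cd\|X\|_{r_1}\|X'\|_{r_2}$ whenever $1/r=1/r_1+1/r_2$.

The operator $Q_Z=2Q(Z,\cdot)$ on the Euclidean space $\hh$ has norm at most $Cd\|Z\|$. The space $\hh_\CC$ has an orthonormal basis of unitary operators, given by the products of clock and shift matrices in each factor. Computing in this basis, we get
\begin{equation}\label{eq:HS}
\|Q_Z\|_{\mathrm{HS}}\le Cd\sqrt{dk^2}\,|Z|,\qquad|\tr Q_Z|\le Cd^2k^2\|Z\|_1 .
\end{equation}
Define $Y_0\in\hh$ by $2AS_2(Y_0,Z)=\tr Q_Z$. Then $\|Y_0\|\le Cd^3k^2/A\le\eta_0^2$. For $Z\in\Omega_\eta$ and $0\le t\le1$, put
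\[
Y=Y_0+Q(Z,Z),\qquad F_t(Z)=F(Z+\ii tY)\det(1+\ii tQ_Z).
\]
The determinant is the Jacobian of the map $Z\mapsto Z+\ii tY$.

Expand $\log F_t$. In the arguments of the $S_n$, give $Z$ weight $1$ and $Y$ weight $2$. In the logarithm of the determinant, give $\tr Q_Z^n$ weight $n+2$. Collecting terms by weight, we get $\log F_t=\sum_{n\ge2}\ii^nR_n$, where $R_n$ is real and $R_n(-Z)=(-1)^nR_n(Z)$. By the choice of $Q$ and $Y_0$,
\[
R_2=AS_2(Z,Z),\qquad R_3=(1-t)AS_3(Z,Z,Z).
\]
Let $\eta_0\le r\le\eta$, $Z\in\Omega_r$, and let $X\in\hh$ have $|X|=1$. Then $\|Y\|\le Cdr^2$, $|\partial_XY|\le Cdr$ and $\|\partial_X^2Y\|_1\le Cd$. Together with the sizes of the $S_n$, the bound \eqref{eq:HS} and $dk^2\le Ar^2$, this gives
\[
|\partial_X^lR_n(Z)|\le A(Cd)^{n-2}r^{n-l}\qquad(n\ge4,\ l=0,1,2).
\]
Since $d\eta=o(1)$, we can sum over $n$ and conclude the following.
\begin{itemize}
\item[(a)] On $\Omega_\eta$, the function $-\log|F_t|$ is even, and its Hessian lies between $A/2$ and $2A$.
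\item[(b)] On $\Omega_{\eta_0}$, we have $\log|F_t|=-AS_2(Z,Z)+O(A^{0.41})$.
\item[(c)] On $\Omega_{\eta_0}$, the phase $\Theta=\im\log F_1$ is odd and $A^{0.41}$-Lipschitz.
\end{itemize}

\subsection{Positivity of the integral}
We use a standard concentration inequality \cite{bl,led}. If a probability measure on a convex set has density $e^{-\Phi}$ and the Hessian of $\Phi$ is at least $A/2$, then every $b$-Lipschitz function $u$ satisfies
\begin{equation}\label{eq:conc}
\PP(|u-\mathbb Eu|\ge x)\le2e^{-cAx^2/b^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:lc}]
Let $\PP_t$ be the probability measure on $\Omega_\eta$ with density proportional to $|F_t|$. By (a), linear functions have mean zero. The norm $\|H_j\|$ is at most twice the maximum of $|\langle v,H_jv\rangle|$ over a $\frac14$-net of at most $9^{2k}$ unit vectors $v$, and each $\langle v,H_jv\rangle$ is $\sqrt k$-Lipschitz in $Z$. So \eqref{eq:conc} and \eqref{eq:par} give
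\begin{equation}\label{eq:tail}
\PP_t(\|Z\|>r)\le e^{-cAr^2/(kd^2)}\qquad(r\ge\eta_0).
\end{equation}
The same holds for the Gaussian measure with density proportional to $e^{-AS_2(Z,Z)}$. Using (b) and $\varepsilon\dim\hh=O(T)$, we deduce that
\begin{equation}\label{eq:mass}
\int_{\Omega_\eta}|F_t|\,dZ=(1+o(1))\int_{\Omega_{\eta_0}}|F_t|\,dZ=\Gamma e^{O(T)}.
\end{equation}

Let $\PP$ be $\PP_1$ conditioned on $\Omega_{\eta_0}$, with expectation $\mathbb E$. Choose $y=\mathbb E\,\tau(Y)$, and put
\[
\phi_t(Z)=1-\cos\bigl(k(\alpha+\ii t\tau(Y)-\ii y)\bigr),\qquad\psi(Z)=\min(1,\,2-2\|Z\|/\eta)
\]
on $\Omega_\eta$. Both $\phi_t$ and the bracket in $I(y)$ have modulus at most $e^{Ck}$. By Lemma~\ref{lem:minor},
\[
I(y)=\int\psi\phi_0F_0\,dZ+O(\Gamma e^{-c\Lambda T}).
\]
The form $\phi_tF_t\,dZ$ is the pullback of a fixed holomorphic form of top degree under $Z\mapsto Z+\ii tY$. By the homotopy formula,
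\[
\partial_t(\phi_tF_t)=\mathrm{div}(\phi_tF_t\,\xi_t),\qquad\xi_t=\ii(1+\ii tQ_Z)^{-1}Y,\qquad|\xi_t|\le1 .
\]
The function $\psi$ vanishes on the boundary of $\Omega_\eta$. Its gradient is $O(d\sqrt k/\eta)$ and vanishes inside $\Omega_{\eta/2}$. Integrating by parts and using \eqref{eq:tail} and \eqref{eq:mass}, we get $\frac d{dt}\int\psi\phi_tF_t\,dZ=O(\Gamma e^{-c\Lambda T})$. Put $\zeta=\tau(Y)-y$. Applying \eqref{eq:tail} once more, with $t=1$ and $r=\eta_0$, we arrive at
\begin{equation}\label{eq:I}
I(y)=\Bigl(\mathbb E\bigl[\bigl(1-\cos k(\alpha+\ii\zeta)\bigr)e^{\ii\Theta}\bigr]+O(e^{-A^{0.35}})\Bigr)\int_{\Omega_{\eta_0}}|F_1|\,dZ+O(\Gamma e^{-c\Lambda T}).
\end{equation}

On $\Omega_{\eta_0}$, the functions $\alpha,\zeta,\Theta$ have mean zero and Lipschitz constants at most $1$, $A^{-0.14}$ and $A^{0.41}$. By \eqref{eq:conc}, outside an event of probability $6e^{-cA^{0.08}}$ we have
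\[
|\alpha|\le A^{-0.46},\qquad|\zeta|\le A^{-0.6},\qquad|\Theta|\le A^{-0.05}.
\]
Since $k|\zeta|\le Ckd\eta_0^2\le A^{0.04}$ on all of $\Omega_{\eta_0}$, the exceptional event contributes $O(e^{-A^{0.07}})$ to the expectation in \eqref{eq:I}. Outside this event, the integrand is $\frac12k^2(\alpha+\ii\zeta)^2(1+o(1))$, and its real part is at least $k^2(\alpha^2/4-A^{-1.2})$.

It remains to show that $\alpha$ is often not too small. Let $x=A^{-0.55}$, regarded as a scalar element of $\hh$. By (a), for $Z\in\Omega_{\eta_0}$,
\[
|F_1(Z+x)|+|F_1(Z-x)|\ge2e^{-Ax^2}|F_1(Z)|\ge|F_1(Z)|.
\]
Integrating over $|\alpha|<x/2$ gives $\PP_1(|\alpha|\ge x/2)\ge\PP_1(Z\in\Omega_{\eta_0},\,|\alpha|<x/2)$. Hence $\PP(|\alpha|\ge x/2)\ge\frac12-o(1)$. So the expectation in \eqref{eq:I} has real part at least $cA^{-1.1}$. By \eqref{eq:mass},
\[
I(y)\ge\Gamma\bigl(e^{-CT}-Ce^{-c\Lambda T}\bigr)>0.\qedhere
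\]
\end{proof}

\section{Some examples}\label{sec:ex}

\begin{example}[Fixed tuples]
Any fixed tuple $\bl$ lies in the $k\times k$ square when $k$ is large. So $\{g(\rho_k^n\bl)\}$ is unimodal for all large even $k$. The sequence need not be symmetric.
\end{example}

\begin{example}[Tall tuples]
Fix $d$, and let $k$ be large and even. Condition \eqref{eq:hyp} holds whenever $a\le(k/\log^{41}k)^{d-1}$ and $ak/10\le m\le9ak/10$, whatever the shapes of the partitions.
\end{example}

\begin{example}[Rectangles]
Fix $d$, and let $k$ be large. By Theorem~\ref{th:lc},
\[
g_d(n,k)^2>g_d(n-1,k)\,g_d(n+1,k)\qquad\text{if}\quad\min(n,k^{d-1}-n)\ge k^2\log^{-12}k .
\]
So the alternation between log-concavity and log-convexity, observed in \cite{ay23} for $g_3(n,4)$ and $g_5(n,2)$, disappears in this range. Also, for even $k$ with $k^d\ge K_0$, unimodality and $g_d(0,k)=g_d(k^{d-1},k)=1$ give $g_d(n,k)>0$ for all $n\le k^{d-1}$. In \cite{ay22} this conclusion was conditional on the $d$-dimensional Alon--Tarsi conjecture.
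\end{example}

\begin{thebibliography}{KMPT18}

\bibitem[AY22]{ay22}
A. Amanov and D. Yeliussizov, Fundamental invariants of tensors, Latin hypercubes, and rectangular Kronecker coefficients, Int. Math. Res. Not. {\bf 2023} (2023), 17552--17599.

\bibitem[AY23]{ay23}
A. Amanov and D. Yeliussizov, Some unimodal sequences of Kronecker coefficients, arXiv:2312.17054.

\bibitem[AY25]{ay25}
A. Amanov and D. Yeliussizov, Highest weight vectors of tensors, arXiv:2504.15413.

\bibitem[BL00]{bl}
S. G. Bobkov and M. Ledoux, From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities, Geom. Funct. Anal. {\bf 10} (2000), 1028--1052.

\bibitem[FW20]{fw}
C. Franks and M. Walter, Minimal length in an orbit closure as a semiclassical limit, arXiv:2004.14872.

\bibitem[IMW17]{imw}
C. Ikenmeyer, K. D. Mulmuley and M. Walter, On vanishing of Kronecker coefficients, Comput. Complexity {\bf 26} (2017), 949--992.

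\bibitem[Key06]{keyl}
M. Keyl, Quantum state estimation and large deviations, Rev. Math. Phys. {\bf 18} (2006), 19--60.

\bibitem[KMPT18]{kmpt}
I. R. Klebanov, A. Milekhin, F. Popov and G. Tarnopolsky, Spectra of eigenstates in fermionic tensor quantum mechanics, arXiv:1802.10263.

\bibitem[Led01]{led}
M. Ledoux, The concentration of measure phenomenon, Math. Surveys Monogr. {\bf 89}, Amer. Math. Soc., 2001.

\bibitem[Lov79]{lov}
L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory {\bf 25} (1979), 1--7.

\bibitem[OR82]{or}
A. M. Odlyzko and L. B. Richmond, On the unimodality of some partition polynomials, European J. Combin. {\bf 3} (1982), 69--84.

\bibitem[R\'S08]{rs}
A. Rattan and P. \'Sniady, Upper bound on the characters of the symmetric groups for balanced Young diagrams and a generalized Frobenius formula, Adv. Math. {\bf 218} (2008), 673--695.

\bibitem[\'Sni06]{sn}
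P. \'Sniady, Gaussian fluctuations of characters of symmetric groups and of Young diagrams, Probab. Theory Related Fields {\bf 136} (2006), 263--297.

\bibitem[TZ04]{tz}
T. Tate and S. Zelditch, Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers, J. Funct. Anal. {\bf 217} (2004), 402--447.

\end{thebibliography}
\end{document}
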